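\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{ax}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\RP}{\mathrel{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{\textbf{Shortest Cycles and Attention across Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{lim} shows that three axioms on choice sequences characterize a decision maker who has limited attention but always considers what she has chosen before. I give a short, self-contained proof of this theorem. A shortest cycle of revealed preference can be replayed along one sequence of choice sets, and doing so produces a cycle of length two, which the axioms forbid directly. The representation follows at once, with no need to construct a complete ranking from choices, prove it transitive, or check its predictions period by period. The same proof covers choice with frames.

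\medskip\noindent
\textbf{Keywords}: Limited attention, choice sequences, revealed preference, acyclicity\\
\textbf{JEL}: D01, D11
\end{abstract}

\section{Introduction}

Rich data make consistency easy to verify. If a fully attentive decision maker (DM) can be observed on every finite set, then the weak axiom of revealed preference excludes cycles of every length. One offers her all the alternatives in a cycle, and whichever she takes contradicts one of its links. Limited attention spoils this argument, because the DM may overlook most of what she is offered.

In the \emph{Attention Across Time} (AAT) model of \citet{lim}, the DM faces a sequence of choice sets. From each she considers a fixed subset, together with any available alternative that she has chosen before, and she takes the best of these. Lim's main theorem characterizes this behavior by three axioms. His proof builds a complete ranking from two-period experiments, shows that it is transitive, and then shows that the resulting model never departs from the data. It rests on seven preliminary lemmas and six further claims.

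This paper proves the theorem by repairing the classical argument. Since past choices are always considered, we can draw the DM's attention to a whole cycle by having her choose its members one at a time. The obstacle is that an earlier member may be chosen again in place of the next one. In a \emph{shortest} cycle this cannot happen.

To see why, suppose that $d$ is revealed preferred to $c$, $c$ to $b$, $b$ to $a$, and $a$ to $d$, and that no cycle is shorter. Say that $d$ is the DM's default in $\{a,b,c,d\}$, that is, her choice when she has no history. Offer her three sets whose defaults are $a$, $b$, and $c$, in that order. She must take the default each time: taking $a$ from the third set, for instance, would reveal $a$ preferred to $c$ and close a shorter cycle. Now offer $\{a,b,c,d\}$. She considers all four alternatives, so her choice reverses a link and creates a cycle of length two. Cycles of length two, in turn, are excluded by offering one binary set.

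After a review of earlier work, Section~\ref{sec:setup} gives the primitive and the axioms. Section~\ref{sec:model} states the theorem, compares the two proofs, and records two consequences of the argument. Section~\ref{sec:frames} treats frames, and Section~\ref{sec:conclusion} closes. All proofs are in Appendix~\ref{app:proofs}. The whole proof of the main theorem, in both directions, is Appendix~\ref{app:main}, and it uses no outside result.

\subsection{Related Literature}

The closest work is \citet{lim}, which contains the only other proof of the theorem that I know. The model, the axioms, and the statements of Theorems~\ref{thm:main} and~\ref{thm:frames} and Proposition~\ref{prop:unique} are his. So are several ingredients, which I prove afresh. He takes the attention function to consist of the default alone, observes that every choice is a default or a repetition (his Conditions A.1 and A.2), and appends a binary set to a switch (in proving his Condition A.6). His transitivity step offers two sets with prescribed defaults followed by a triple. In proving his Proposition 3 and Theorem 3, where a utility function is already available, he offers such sets from worst to best. What I add is that a shortest cycle supplies a suitable order of presentation before any ranking exists, and that this makes the rest of the construction unnecessary.

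Rationalizing choice by excluding cycles goes back to \citet{houthakker} and \citet{richter}, and the sufficiency of the weak axiom when all finite sets are observed is due to \citet{arrow}. Passing to a shortest cycle is a standard device, as is the formula that turns an acyclic relation on a countable set into a utility function. In static models of limited attention, \citet{mno} and \citet{cmms} characterize behavior through acyclicity of a revealed preference; the former also apply their axiom to the set of alternatives in a cycle.

\section{Setup}\label{sec:setup}

\subsection{Primitive}

The setting is Lim's, in lighter notation. The set $X$ of alternatives is countable, and $\cA$ is the family of \emph{choice sets}, the finite $A\subseteq X$ with $|A|\ge2$. The choice function $c$ maps each infinite sequence of choice sets to a sequence of alternatives, one from each set. The choice in a given period does not depend on the sets offered in later periods.

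A \emph{history} $h$ is a finite, possibly empty, sequence of choice sets, and $(h,A)$ is $h$ followed by $A$. Write $c_h(A)$ for the choice from $A$ right after $h$, and $M(h)$ for the set of alternatives chosen during $h$.\footnote{Lim writes $\tilde c(h)(A)$ and $\boldsymbol c(h)$ for these.} The choice from $A$ after the empty history, $c_0(A)$, is the \emph{default} of $A$. An alternative is \emph{ever-chosen} if it equals $c_h(A)$ for some $h$ and $A$.

\subsection{Axioms}

Collect the default and the available past choices in the set
\[
K(h,A):=\{c_0(A)\}\cup\bigl(M(h)\cap A\bigr).
\]
Lim's \emph{revealed preference} $P$ places each choice above the other members of this set:
\begin{equation}\label{eq:P}
x\RP y\iff x\ne y,\text{ and }x=c_h(A)\text{ and }y\in K(h,A)\text{ for some }h,A.
\end{equation}

\begin{ax}[Weak Stability]\label{ax:1}
Suppose that, along some sequence, $x$ is chosen, and later $y\ne x$ is chosen while $x$ is available. Then $x$ is not chosen in any still later period in which $y$ is available.
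\end{ax}

\begin{ax}[Past Dependence]\label{ax:2}
$c_{(h,A)}(B)\in\{c_h(B),c_h(A)\}$ for all $h$, $A$, and $B$.
\end{ax}

\begin{ax}[Default Attention]\label{ax:3}
If $c_0(A)\RP y$, then $c_h(A)\ne y$ for all $h$.
\end{ax}

\section{Model}\label{sec:model}

\subsection{Attention Across Time}

\begin{defn}\label{def:AAT}
An \emph{AAT representation} of $c$ consists of a utility function $u:X\to\mathbb R$ and nonempty sets $\Gamma(A)\subseteq A$, one for each $A\in\cA$, such that for all $h$ and $A$ the choice $c_h(A)$ is the unique maximizer of $u$ on the \emph{consideration set}
\[
\Gamma(A)\cup\bigl(M(h)\cap A\bigr).
\]
\end{defn}

\begin{thm}[Lim's Theorem 1]\label{thm:main}
Axioms~\ref{ax:1}, \ref{ax:2}, and~\ref{ax:3} hold if and only if $c$ has an AAT representation.
\end{thm}

\paragraph{Why acyclicity is enough}
Axiom~\ref{ax:2} puts $c_h(A)$ in $K(h,A)$. By \eqref{eq:P}, it is revealed preferred to everything else there. Since $K(h,A)$ is the consideration set generated by $\Gamma(A)=\{c_0(A)\}$, every utility function that respects $P$ explains all choices. Such a function exists as soon as $P$ has no cycle.

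\paragraph{Role of each axiom}
Axioms~\ref{ax:1} and~\ref{ax:3} serve only to exclude cycles of length two. The proof shows that together they are equivalent to asymmetry of $P$. Axiom~\ref{ax:2} allows a longer cycle to be replayed. The theorem is thus a dynamic form of the fact that the weak axiom implies the strong axiom when all finite sets are observed.

\paragraph{Comparison with Lim's proof}
Three parts of that proof are no longer needed. The first is the ranking assembled from three auxiliary relations, with its separate treatment of a never-chosen alternative and the lemma that behavior depends on a history only through $M(h)$ (Condition A.8). The second is the pair of lemmas that reorder two choice sets and convert a departure from a default into a switch (Conditions A.3 and A.4). The third is the analysis, in four claims, of the first period in which the model and the data disagree. The remaining argument concerns the single relation $P$, which already appears in the axioms.

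\subsection{Identification of Parameters}

The proof never asks which pairs $P$ compares, but Lim's uniqueness result is easily recovered from it.

\begin{prop}[Lim's Proposition 1]\label{prop:unique}
All AAT representations of $c$ rank the ever-chosen alternatives in the same way.
\end{prop}

\subsection{Finite Horizons}

In a footnote to his Section 2.1, Lim remarks that sequences of length four suffice for the theorem. The argument here gives a precise version of that remark. Say that \emph{$T$-period data satisfy the axioms} if the axioms hold in periods $1,\dots,T$, with $P$ computed from those periods.

\begin{prop}\label{prop:finite}
If $T\ge4$ and $T$-period data satisfy the axioms, then the choices in periods $1,\dots,T-1$ have an AAT representation.
\end{prop}

The last period cannot be included, because a switch made there can no longer be tested.

\begin{example}
Let $X=\{x,y,z\}$ and $T\ge4$. Start from the AAT data with $u(x)>u(y)>u(z)$, $\Gamma(X)=\{z\}$, and $\Gamma(A)=A$ for each pair $A$. Change one entry: after $T-2$ copies of $\{x,z\}$ and one of $\{y,z\}$, let the choice from $X$ be $y$. The altered sequence of choices is $x,\dots,x,y,y$. It never returns to an abandoned alternative, and its last choice repeats the preceding one, so Axioms~\ref{ax:1} and~\ref{ax:2} still hold. Axiom~\ref{ax:3} holds because pairs always yield their defaults, while the default $z$ of $X$ is revealed preferred to nothing. Yet the altered entry requires $y$ to have higher utility than $x$, and the sequence $(\{y,z\},\{x,y\})$ requires the reverse.
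\end{example}

\section{Attention under Frames}\label{sec:frames}

Lim also lets the DM face \emph{choice problems} $(A,F)$, where $F$ is a frame and every $A\in\cA$ occurs with at least one frame. Histories then consist of problems, and $c_h$ and $\Gamma$ are defined on problems. Availability refers to the underlying set $A$. With these conventions, $P$, the axioms, and Definition~\ref{def:AAT} read as before.

\begin{thm}[Lim's Theorem 4]\label{thm:frames}
Theorem~\ref{thm:main} holds for choice problems with frames.
\end{thm}

\section{Conclusion}\label{sec:conclusion}

The representation theorem for AAT comes down to acyclicity of the revealed preference in its axioms. The links of a cycle may be observed on unrelated sequences, but the members of a shortest cycle can be brought to the DM's attention on a single one. From that point on, the reasoning is the same as under full attention.

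\appendix

\section{Appendix: Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Stages 1--3 assume the axioms and produce a representation. Necessity is proved last.

\paragraph{Stage 1, every choice is a default or a repetition}
For all $h$ and $A$,
\begin{equation}\label{eq:K}
c_h(A)\in K(h,A).
\end{equation}
This is clear for the empty history. By Axiom~\ref{ax:2}, adding a period to a history either leaves the choice from $A$ unchanged or replaces it with the alternative chosen in that period, so \eqref{eq:K} follows by induction. Applying \eqref{eq:K} to the first period of a sequence in which a given alternative is chosen shows that \emph{every ever-chosen alternative is the default of some choice set}.

\paragraph{Stage 2, $P$ has no cycle}
Suppose otherwise, and let $S$ be the set of alternatives in a shortest cycle. Its $n$ members are distinct, and $n\ge2$ because $P$ is irreflexive, so $S\in\cA$. Number them so that
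\[
x_n\RP x_{n-1}\RP\cdots\RP x_1\RP x_n
\qquad\text{and}\qquad x_n=c_0(S).
\]

\emph{Case $n=2$.} Since $x_2\RP x_1$, Axiom~\ref{ax:3} says that $x_1$ is never chosen from a set with default $x_2$. So $x_1\RP x_2$ must come from a sequence in which $x_2$ is chosen and later $x_1$ is chosen while $x_2$ is available. Offer $S=\{x_1,x_2\}$ in the next period. Axiom~\ref{ax:1} forbids choosing $x_2$. Axiom~\ref{ax:3} forbids choosing $x_1$, because $c_0(S)=x_2$. This is a contradiction.

\emph{Case $n\ge3$.} Each $x_i$ is revealed preferred to something, hence is ever-chosen, hence is the default of some set $D_i$. Offer
\[
D_1,\ \dots,\ D_{n-1},\ S.
\]
The first $n-1$ choices are $x_1,\dots,x_{n-1}$. Indeed, let $i\le n-1$ and suppose that the choices before period $i$ are $x_1,\dots,x_{i-1}$. By \eqref{eq:K}, the choice from $D_i$ is some $x_j$ with $j\le i$. If $j<i$, then $x_j\RP x_i$ because $x_i=c_0(D_i)$, and $x_i\RP\cdots\RP x_j\RP x_i$ is a cycle of length $i-j+1<n$. So $j=i$.

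For $h=(D_1,\dots,D_{n-1})$ we therefore have $K(h,S)=S$. Thus $x:=c_h(S)$ is revealed preferred to every other member of $S$. One of these members is revealed preferred to $x$, since $x$ lies on the cycle. This gives a cycle of length $2<n$, a contradiction.

\paragraph{Stage 3, the representation}
Enumerate $X$ as $z_1,z_2,\dots$. Let $L(x)$ consist of $x$ and every $y$ with a finite chain $x\RP\cdots\RP y$, and put
\[
u(x):=\sum_{k:\,z_k\in L(x)}2^{-k},\qquad \Gamma(A):=\{c_0(A)\}.
\]
If $x\RP y$, then $L(y)\subseteq L(x)$, and $x\notin L(y)$ by Stage 2, so $u(x)>u(y)$. By \eqref{eq:P} and \eqref{eq:K}, $c_h(A)$ is then the unique maximizer of $u$ on $K(h,A)=\Gamma(A)\cup(M(h)\cap A)$.

\paragraph{Necessity}
Let $(u,\Gamma)$ represent $c$. Since $c_0(A)\in\Gamma(A)$, the consideration set for $A$ after $h$ contains $K(h,A)$. Hence
\begin{equation}\label{eq:mono}
x\RP y\implies u(x)>u(y),
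\end{equation}
and $P$ is asymmetric. A violation of Axiom~\ref{ax:1} would give $y\RP x\RP y$, and a violation of Axiom~\ref{ax:3} would give $c_0(A)\RP y\RP c_0(A)$, so both axioms hold. Finally, passing from $h$ to $(h,A)$ removes nothing from the consideration set for $B$ and adds at most $c_h(A)$. Its maximizer therefore remains $c_h(B)$ or becomes $c_h(A)$, which is Axiom~\ref{ax:2}.\qed

\subsection{Proof of Proposition~\ref{prop:unique}}\label{app:unique}

Take distinct ever-chosen $x$ and $y$, named so that $c_0(\{x,y\})=x$. By Stage 1, $y$ is the default of some set $D$. Then $K((D),\{x,y\})=\{x,y\}$, so the second choice in the sequence $(D,\{x,y\})$ gives $x\RP y$ or $y\RP x$. By \eqref{eq:mono}, every representation ranks the pair accordingly.\qed

\subsection{Proof of Proposition~\ref{prop:finite}}

Let $P'\subseteq P$ be the relation \eqref{eq:P} computed from periods $1,\dots,T-1$. Stage 1 is unchanged, and the two-period sequence in Appendix~\ref{app:unique} shows that $P'$ compares any two distinct ever-chosen alternatives. A shortest $P'$-cycle thus has length $n\le3$: if $n\ge4$, either comparison between $x_1$ and $x_3$ would give a shorter one. Now apply Stage 2 to $P'$. The case $n=2$ adds one period to a sequence of length at most $T-1$, so the axioms apply. The case $n=3$ uses $3\le T-1$ periods, so the comparisons it produces belong to $P'$. Hence $P'$ has no cycle, and Stage 3 applied to $P'$ represents the first $T-1$ periods.\qed

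\subsection{Proof of Theorem~\ref{thm:frames}}

In Stage 2, fix any frame $F$ with which $S$ occurs, number the cycle so that $x_n=c_0(S,F)$, and offer $(S,F)$ wherever $S$ is offered. Every other step of Appendix~\ref{app:main} applies as written, with choice problems in place of choice sets.\qed

\end{document}
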